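\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\alg}{\operatorname{ALG}}
\newcommand{\Ds}{D$^*$}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}
\title{Tight Travel Bounds for \Ds{} on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the distance travelled by \Ds, the standard method for steering an agent to a goal on a map whose obstacles are discovered along the way. Since 2005, its worst-case cost on $n$-vertex graphs has been known to lie between $\Omega(n\log n/\log\log n)$ and $O(n\log^2 n)$. We close this gap by constructing graphs of maximum degree four on which \Ds{} travels $\Omega(n\log^2 n)$, however it breaks ties. We view \Ds{} as the ``travel plus prediction'' rule of DePavia, Tani and Vakilian \cite{DTV}, run on predictions that are revised during the search. We then design maps whose predictions pull the agent over the same paths $\Theta(\log^2 n)$ times. Finally, we show that the second logarithm comes from weighting the two terms of the rule equally: any fixed larger weight on travel lowers the worst-case cost to $O(n\log n)$.
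\end{abstract}

\section{Introduction}

Reaching a destination with an unreliable map is a basic task in autonomous navigation. The map is a graph $G$, some of whose vertices are blocked. An agent must walk from a start $s$ to a goal $g$, and it learns that a vertex is blocked only when it stands next to it. Its cost is the number of edges it traverses.

The most common strategy is optimistic. The agent presumes every vertex to be free until it learns otherwise, follows a shortest presumed path to $g$, and replans after each discovery. The strategy is named after Stentz's implementation \Ds{} \cite{Stentz}. Later implementations such as \Ds{} Lite \cite{KL} follow the same rule, and it has been used on many robots, including a Mars rover prototype \cite{MTGK}.

Koenig, Tovey and Smirnov \cite{KTS} showed that \Ds{} can travel $\Omega(n\log n/\log\log n)$ on a graph with $n$ vertices. Mudgal, Tovey, Greenberg and Koenig \cite{MTGK} proved the same lower bound on two-dimensional grid graphs, together with an upper bound of $O(n\log n)$ for such grids. For arbitrary graphs they obtained only $O(n\log^2 n)$. We know of no later improvement to these bounds. In particular, it was open whether \Ds{} can do any worse on general graphs than on grids.

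This paper shows that it can, and that the general upper bound of \cite{MTGK} is tight. We view \Ds{} through the search rule of \cite{DTV}: move to the frontier vertex minimizing the distance to it plus a prediction of its distance to the goal. In \cite{DTV} the predictions are fixed and come from an outside source. \Ds{} is the same rule with predictions that the agent computes from its map and raises as it finds obstacles.

\paragraph{Related Works} We take the rule and its reweighted variant from \cite{DTV}, which does not consider \Ds. That paper has a similar accounting of travel as telescoping progress plus prediction error, and a similar use of equal predictions on many branches to force travel. Steering \Ds{} with concealed obstacles on routes of prescribed length goes back to \cite{KTS}. Repeating a sweep at geometrically increasing scales is familiar from lower bounds for the nearest neighbor heuristic \cite{RSL,HW}. Our use of random choice followed by deletion is Erd\H{o}s's method for building graphs without short cycles \cite{Erdos}. Appendix~\ref{sec:survey} gives further background.

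\paragraph{Organization} Section~\ref{sec:results} states our results, and Section~\ref{sec:prelim} relates \Ds{} to search with predictions. Section~\ref{sec:lower} presents the lower bound construction, and Section~\ref{sec:weighted} treats the reweighted rule. Complete proofs are in Appendix~\ref{sec:proofs}.

\subsection{Summary Of Results}\label{sec:results}

We first fix the model.
\begin{description}
\item[The Navigation Problem] The agent knows an undirected graph $G=(V,E)$ with $n$ vertices and unit edge lengths, a start $s$ and a goal $g$. It does not know the set $X\subseteq V\setminus\{s,g\}$ of \emph{blocked} vertices. We assume that $g$ is reachable from $s$ in $G-X$. At every vertex it visits, the agent learns which neighbors are blocked.
\item[The \Ds{} Strategy] The \emph{presumed graph} is $G$ minus the vertices known to be blocked. Every step of \Ds{} is the first step of some shortest path from its position to $g$ in the current presumed graph.
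\end{description}
We write $\alg$ for the number of steps taken until $g$ is reached.

\paragraph{The Worst Case Of \Ds} Our main result is the following.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for every sufficiently large $n$, there is an instance with $n$ vertices and maximum degree at most four on which every execution of \Ds{} has $\alg\ge c\,n\log^2 n$.
\end{theorem}

It matches the known upper bound.

\begin{theorem}[\cite{MTGK}]\label{thm:upper}
On every instance with $n$ vertices, \Ds{} has $\alg=O(n\log^2 n)$.
\end{theorem}

The worst-case cost of \Ds{} is therefore $\Theta(n\log^2 n)$, both on general graphs and on graphs of maximum degree four. Theorem~\ref{thm:upper} is not new. We include a short proof so that both bounds can be checked in the same model.

\paragraph{Reweighting The Rule} The rule of \cite{DTV} has a variant that multiplies the travel term by a parameter $\beta$ (Algorithm~\ref{alg:rule} below). \Ds{} is the case $\beta=1$. Every fixed larger weight avoids the second logarithm.

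\begin{theorem}\label{thm:weighted}
For $\beta>1$, Algorithm~\ref{alg:rule} has $\alg\le 2\,\frac{\beta+1}{\beta-1}\,n\,(1+\ln n)$ on every instance. If no vertex is blocked, it follows a shortest path to $g$.
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l||cc}
 & lower bound & upper bound\\ \hline\hline
Two-dimensional grids & $\Omega(n\log n/\log\log n)$ ($\dagger$) & $O(n\log n)$ ($\dagger$)\\
General graphs, previously & $\Omega(n\log n/\log\log n)$ ($\dagger$) & $O(n\log^2 n)$ ($\dagger$)\\
General graphs, or degree at most four & $\Omega(n\log^2 n)$ & $O(n\log^2 n)$ ($\dagger$)
\end{tabular}
\caption{Worst-case travel of \Ds. Entries marked ($\dagger$) are from \cite{KTS,MTGK}.}
\end{table}

\section{Technical Preliminaries and Notation}\label{sec:prelim}

We write $d_H$ for distance in a graph $H$. Let $v_0=s,v_1,\dots,v_T=g$ be the visited vertices in order of first visit, and let $V_i=\{v_0,\dots,v_i\}$. Let $G_i$ be the presumed graph after the visit to $v_i$, so that $G_0\supseteq G_1\supseteq\cdots$. The \emph{frontier} $\partial V_i$ is the set of unvisited neighbors of $V_i$ in $G_i$. For $v\in\partial V_i$, let $d_i(v_i,v)$ be the length of a shortest path from $v_i$ to $v$ that stays in $V_i$ until its last step.

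\paragraph{Predictions From The Map} The agent's \emph{prediction} at time $i$ is $f_i(v)=d_{G_i}(v,g)$. It never exceeds the true distance to the goal, and it can only increase with $i$. Inserting these predictions into the rule of \cite{DTV} gives the following algorithm.

\begin{algorithm}[H]
\caption{Travel plus prediction, with weight $\beta$}\label{alg:rule}
\begin{algorithmic}
\State $v_0\gets s$, \ $i\gets 0$
\While{$v_i\ne g$}
  \State choose $v_{i+1}\in\argmin_{v\in\partial V_i}\ \beta\, d_i(v_i,v)+f_i(v)$
  \State walk to $v_{i+1}$ along a path of length $d_i(v_i,v_{i+1})$ through $V_i$
  \State $i\gets i+1$
\EndWhile
\end{algorithmic}
\end{algorithm}

Define the \emph{correction} at time $i\ge 1$ as $J_i=f_i(v_i)-f_{i-1}(v_i)\ge0$. For \Ds, the accounting of \cite{DTV} becomes an identity. In this form it also underlies the analysis in \cite{MTGK}.

\begin{lemma}\label{lem:identity}
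The executions of \Ds{} are exactly the executions of Algorithm~\ref{alg:rule} with $\beta=1$. Each of them satisfies $\alg=f_0(s)+\sum_{i=1}^T J_i$.
\end{lemma}

\section{The Lower Bound}\label{sec:lower}

Suppose that the agent sees a set of apparent ways to the goal with nearly equal predictions, and that all other ways are much longer. The rule then sends it to the nearest one. We can thus pull the agent along a path by placing \emph{posts} on it about $r$ steps apart, each with an apparent way to the goal that turns out to be blocked. Each post causes a correction of order $r$.

We want to pull the agent over the same paths $\Theta(\log^2 n)$ times. We use $\Theta(\log n)$ values of $r$, in increasing order, and make $\Theta(\log n)$ passes for each value. The difficulty is that the ways prepared for later passes are already on the map, where they can serve as shortcuts. Giving each post a private way of length $\Theta(r)$ would remove the shortcuts, but it would add as many vertices as the pass adds steps.

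We therefore let posts share their ways to the goal, along binary trees whose edges \emph{reuse the paths being swept}. The structure prepared for later passes then branches by only a constant factor every $\Theta(r/\log n)$ steps. Within distance $3r$ it reaches only a small power of $n$ vertices, so for a random arrangement it is unlikely to reach anything useful.

\subsection{The Construction}

\paragraph{Parameters} Let $D$ be a large integer; eventually $D=\Theta(\log n)$. For each \emph{scale} $k\in\{1,\dots,D\}$ put
\[
u_k=2^kD^2,\qquad r_k=4Du_k .
\]
Further, put
\[
\ell=3r_D,\qquad R=D^2\ell,\qquad q=\lceil 2\log_2 D\rceil,\qquad m=2^{q+1}-1,\qquad M=6^{12D+2}.
\]
Then $D^2\le m\le 4D^2$, and every $r_k$ divides $R$. Let $h=\lceil\log_2(4mR)\rceil$, which is $O(D)$. We take $D$ large enough that $2q\le D$ and $h\le r_1$. Let $N$ be any multiple of $m$ with $N\ge 8Mm^3R$.

\paragraph{Tracks And Layers} Take $N$ disjoint paths of length $R$, called \emph{tracks}. The vertices of each track have \emph{offsets} $0,\dots,R$. There are $D^2$ \emph{layers}, one for each scale $k$ and each $j\in\{0,\dots,D-1\}$. The layer $(k,j)$ has number $\lambda=(k-1)D+j+1$. On every track it owns the following vertices:
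\begin{itemize}
\item the \emph{left slots}, with offsets congruent to $(4j+1)u_k$ modulo $r_k$;
\item the \emph{right slots}, with offsets congruent to $(4j+3)u_k$ modulo $r_k$;
\item two \emph{ports}, with offsets $\lambda$ and $R-\lambda$.
\end{itemize}
No vertex is owned twice. Indeed, the slots of scale $k$ are at odd multiples of $u_k$, all slots lie in $[u_1,R-u_1]$, and the ports lie outside this interval.

\paragraph{Teams And Bridges} In each layer, we arrange the $N$ tracks as the nodes of $N/m$ complete binary trees of depth $q$. We call these trees \emph{teams}. The \emph{exits} of a team are its layer's left slots on its tracks of even depth, and its layer's right slots on its tracks of odd depth.

Each exit on a non-root track is joined to the vertex \emph{with the same offset} on the parent track by a \emph{bridge}. A bridge is a new path of length four whose middle vertex is blocked. A bridge of scale $k$ lands on a slot that is not an exit, at distance $2u_k$ from an exit of the parent track.

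\begin{definition}
A team $\Gamma$ of scale $k$ is \emph{sound} if no two different tracks of $\Gamma$ are joined by a path of length less than $3r_k$ consisting of track edges and of bridges of other teams of scale at least $k$.
\end{definition}

\begin{lemma}\label{lem:sound}
The tracks can be arranged so that at least half of all teams are sound.
\end{lemma}

Fix such an arrangement. Discard the unsound teams with their bridges, and discard any track that is in no remaining team. List the remaining teams as $\Gamma_1,\dots,\Gamma_K$ in order of nondecreasing scale. Write $r(a)$ for $r_k$, where $k$ is the scale of $\Gamma_a$.

\paragraph{Routes And Posts} Add new vertices $b_0=s,b_1,\dots,b_K$. Order the tracks of $\Gamma_a$ so that children precede their parents, and let $\lambda$ be the number of its layer. The \emph{route} $P_a$ is a simple path from $b_{a-1}$ to $b_a$ that traverses these tracks in order, each from port $\lambda$ to port $R-\lambda$. The pieces are linked by $m+1$ new paths of length $\ell$, called \emph{connectors}.

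The \emph{posts} of $\Gamma_a$ are its exits, the vertex $b_a$, and some further vertices of $P_a$. We choose the further vertices so that $P_a$ is cut by the posts into segments with lengths in $[r(a),2r(a)]$. This is possible because consecutive exits on a track are exactly $r(a)$ apart, while each remaining stretch of $P_a$ contains a connector and so has length at least $r(a)$. The first and last exits on a track are less than $r(a)$ from its ports, so the further posts lie in the interiors of connectors.

\paragraph{Stems And The Goal Tree} Each post of $\Gamma_a$ that does not start a bridge gets a \emph{stem}. This is a new path of length $3r(a)$ whose vertex at distance two from the post is blocked. We also attach to $b_K$ a \emph{final stem} of length $\ell$ with no blocked vertex.

Every stem ends at its own leaf of a new tree $Z$ that contains $g$. All stems of $\Gamma_a$ end at the same distance $L_a$ from $g$ in $Z$, and the final stem ends at distance $L_{K+1}$, where
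\begin{equation}\label{eq:levels}
L_{a+1}=L_a+3r(a).
\end{equation}
To build $Z$, take a path starting at $g$ with $K+1$ attachment points. The first is $g$, and the gaps between them are $3r(1),\dots,3r(K)$. At the $a$th point, root a binary tree with one leaf for each stem of $\Gamma_a$, all at depth $h$. At the last point, do the same for the final stem. Depth $h$ suffices because $P_a$ has at most $4mR$ vertices.

Each post now has exactly one bridge or stem of its own. We call the post's neighbor on it the \emph{door} of the post. The vertex behind the door is blocked, and these are the only blocked vertices. None of them is adjacent to a track or a connector.

\begin{lemma}\label{lem:size}
The resulting graph has at most $50NR$ vertices and maximum degree at most four. The goal has degree at most three and is reachable from $s$ without using blocked vertices.
\end{lemma}

\subsection{The Walk Of The Agent}

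The next lemma says that the agent tries the posts one by one, in order, without ever taking a shortcut.

\begin{lemma}\label{lem:steer}
Let $x_1,\dots,x_p=b_a$ be the posts of $\Gamma_a$ in order along $P_a$, let $x_0=b_{a-1}$, and let $0\le i<p$. Suppose that the known blocked vertices are exactly those behind the doors of $x_1,\dots,x_i$ and of all posts of $\Gamma_1,\dots,\Gamma_{a-1}$. Then every shortest path from $x_i$ to $g$ in the presumed graph follows $P_a$ to $x_{i+1}$ and then steps to the door of $x_{i+1}$.
\end{lemma}

We sketch the proof, writing $r=r(a)$. By climbing the team's tree, each remaining post of $\Gamma_a$ has an apparent way to the goal of length between $L_a+3r$ and $L_a+3.5r$. By \eqref{eq:levels}, the stems of later teams cannot compete with this. A shortest path must therefore enter a bridge or stem of $\Gamma_a$ in fewer than $3r$ steps. Within that distance, bridges of later teams do not lead to another track of $\Gamma_a$, by soundness. Nor do they speed up travel along one track, because they preserve offsets. So the path follows $P_a$, where the next post beats all later ones.

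It follows that \Ds{} traverses all the routes. Their total length is $\Omega(D^2NR)$, while the graph has $O(NR)$ vertices. Since $N$ and $R$ can be taken to be $2^{O(D)}$, this gives Theorem~\ref{thm:lower}. The details are in Appendix~\ref{sec:proofs-lower}.

\section{Reweighting The Rule}\label{sec:weighted}

In the construction above, the agent repeatedly walks past unvisited doors only one step away, because their predictions are larger by about the length of its walk. This cannot happen on the same scale when $\beta>1$. Predictions change by at most one along each presumed edge, so the rule gives
\begin{equation}\label{eq:nn}
d_i(v_i,v_{i+1})\le\frac{\beta+1}{\beta-1}\,d_i(v_i,w)\qquad\text{for every }w\in\partial V_i .
\end{equation}
The agent thus behaves like an approximate nearest neighbor heuristic. The packing argument of Rosenkrantz, Stearns and Lewis \cite{RSL} then gives Theorem~\ref{thm:weighted}. We stress that this is a comparison within one family of greedy rules. Depth-first search has worst-case cost $O(n)$.

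\section{Conclusions and Future Directions}

We have shown that the worst-case travel of \Ds{} on general graphs is $\Theta(n\log^2 n)$, and that a bound on the degree does not lower it. The $O(n\log n)$ guarantee for two-dimensional grids therefore depends on more than their low degree. The result is asymptotic. We made no attempt to optimize constants, and our instances are far too large to say anything about typical maps.

Our graphs are not planar, and we leave open the factor $\log\log n$ between the bounds for two-dimensional grids. It would also be interesting to decide whether the construction can be realized in three-dimensional grids, and to find the exact dependence of the worst case on $\beta$ as $\beta$ decreases to one.

\appendix

\section{Survey of Related Works}\label{sec:survey}

\paragraph{Navigation With An Unreliable Map} The closest works are \cite{KTS,MTGK}, which bound the travel of \Ds{} in terms of the size of the map. Work on implementing \Ds{} \cite{Stentz,KL} mainly concerns the time spent replanning, which does not affect our bounds. The Canadian traveller problem \cite{PY} has a similar model, but it asks for a strategy with the best ratio to the true shortest path.

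\paragraph{Graph Search With Predictions} Banerjee, Cohen-Addad, Gupta and Li \cite{BCGL} introduced search with noisy estimates of the distance to a hidden goal. For fixed predictions that never overestimate, \cite{DTV} shows that the rule with $\beta=1$ costs at most the optimum plus the total prediction error. That paper uses a weight $\beta<1$ to handle relative errors on trees. Our predictions also never overestimate, but they change during the search, and we measure cost against $n$.

\paragraph{Exploration And Treasure Hunt} For visiting every vertex of an unknown graph, the nearest neighbor heuristic has competitive ratio $\Theta(\log n)$, even with unit lengths \cite{RSL,HW}. A different algorithm was recently shown to be constant-competitive \cite{BCZ}. For finding a hidden goal with no map, see \cite{BDLP}. These works use no estimate of the distance to a goal. Theorem~\ref{thm:lower} shows that adding the map's estimate to the nearest neighbor rule makes its worst case larger by a logarithmic factor.

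\section{Missing Proofs}\label{sec:proofs}

\subsection{Proofs For Section~\ref{sec:prelim}}

\begin{proof}[\bf Proof of Lemma~\ref{lem:identity}]
Every $v\in\partial V_i$ satisfies $d_i(v_i,v)+f_i(v)\ge f_i(v_i)$. Equality holds exactly when $v$ is the first unvisited vertex on some shortest path from $v_i$ to $g$ in $G_i$. The agent learns nothing at visited vertices, so \Ds{} follows such a path up to its first unvisited vertex. This proves the first claim. It also gives $d_i(v_i,v_{i+1})=f_i(v_i)-f_i(v_{i+1})$. Summing over $i$ and using $f_T(v_T)=0$ proves the second.
\end{proof}

The next proof follows the approach of \cite{MTGK}: reverse time, and argue that many large corrections would create a short cycle.

\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}]
Suppose $J_i>0$, and take a shortest path from $v_i$ to $g$ in $G_{i-1}$. It contains a vertex deleted at time $i$. Such a vertex is a neighbor of $v_i$, so it is the second vertex $z_i$ of the path, and the rest of the path survives. Let $y_i$ be the third vertex. Then $f_i(y_i)\le f_{i-1}(v_i)-2$, and hence
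\begin{equation}\label{eq:far}
d_{G_i}(v_i,y_i)\ge J_i+2 .
\end{equation}

Let $B=2\lceil\log_2 n\rceil$ and fix an integer $\rho\ge1$. We show that at most $2n/\rho$ indices have $J_i\ge 6B\rho$. Process these indices in decreasing order. For index $i$, assign each of $v_i,y_i$ to an existing \emph{center} within distance $2\rho$ in $G_i$, and make it a new center if there is none. Then join the two centers by an auxiliary edge labelled $i$.

Associate with a center created at index $i$ its ball of radius $\rho$ in $G_i$. These balls are disjoint, since the graphs grow as the index decreases. Each has at least $\rho$ vertices, by \eqref{eq:far} and because $v_i$ and $y_i$ are connected in $G_i$. So there are at most $n/\rho$ centers.

Suppose the auxiliary multigraph has a cycle with at most $B$ edges, possibly a loop, and let $i$ be its smallest label. An edge with label $j>i$ yields a walk of length at most $4\rho+2$ in $G_i$ between its centers, passing through $v_j,z_j,y_j$. Hence $d_{G_i}(v_i,y_i)\le 4\rho+(B-1)(4\rho+2)<6B\rho$, contradicting \eqref{eq:far}.

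A graph on at most $n$ vertices with minimum degree three has a cycle of length at most $B$. The auxiliary graph can therefore be emptied by repeatedly deleting vertices of degree at most two, so it has at most $2n/\rho$ edges, as claimed.

Corrections smaller than $6B$ sum to at most $6Bn$. For each power of two $\rho\le n$, those in $[6B\rho,12B\rho)$ sum to at most $24Bn$. Lemma~\ref{lem:identity} now gives $\alg=O(n\log^2 n)$.
\end{proof}

\subsection{Proofs For Section~\ref{sec:lower}}\label{sec:proofs-lower}

\begin{proof}[\bf Proof of Lemma~\ref{lem:sound}]
Arrange the tracks uniformly at random in each layer, independently across layers. Fix a layer $\lambda$ of scale $k$, condition on its arrangement, and fix one of its teams $\Gamma$. It suffices to show that $\Gamma$ is unsound with probability at most $1/2$. Let $F$ be the graph consisting of all tracks and all bridges of teams other than $\Gamma$ of scale at least $k$. Fix a track $\tau$ of $\Gamma$ and a vertex $v$ on $\tau$.

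\emph{The neighborhood of $v$ is small.} Call a track vertex a \emph{mark} if its offset is divisible by $u_k$. Every bridge of $F$ joins two marks. Since a slot belongs to only one layer, the bridges connect the marks in groups of at most three: a slot on a parent track and one exit on each of its two children.

A simple path from $v$ in $F$ first reaches one of at most two marks. After that, it alternates between choosing a mark in its current group, in at most three ways, and walking $u_k$ steps along a track, in at most two ways. If its length is less than $3r_k=12Du_k$, it makes at most $12D$ such walks. So, for every arrangement, the number of marks at distance less than $3r_k$ from $v$ is at most
\[
2\cdot3\sum_{i=0}^{12D}6^i\le M .
\]

\emph{It is unlikely to meet another track of $\Gamma$.} Run a breadth-first search from $v$ in $F$, over the vertices at distance less than $3r_k$, revealing the random arrangement as needed. When the search reaches a slot of a layer $\lambda'\ne\lambda$ of scale at least $k$, reveal the team of layer $\lambda'$ containing the current track, unless it is already known. Stop and declare \emph{failure} if this team contains a track of $\Gamma$ other than $\tau$.

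Without a failure, the search reaches no track of $\Gamma$ other than $\tau$. Indeed, the bridges of layer $\lambda$ in $F$ touch no track of $\Gamma$, and all other bridges used belong to revealed teams.

At most $M$ teams are revealed. Each is revealed from a track that is either $\tau$ or outside $\Gamma$. Given the past, its other $m-1$ tracks are a uniformly random subset of a set of at least $N-Mm\ge N/2$ tracks. So it causes a failure with probability at most $2m^2/N$.

There are $m(R+1)\le 2mR$ choices of $v$. Hence $\Gamma$ is unsound with probability at most $2mR\cdot M\cdot 2m^2/N\le 1/2$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:size}]
We have $K\le D^2N/m\le N$. We count the vertices by type.
\begin{itemize}
\item The tracks have at most $2NR$ vertices.
\item Each track vertex starts at most one bridge, so the bridges add at most $3NR$.
\item There are $(m+1)K\le 2D^2N$ connectors, of total length at most $2D^2N\ell=2NR$.
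\item The root track of $\Gamma_a$ has $R/r(a)$ exits, whose stems have total length $3R$. Over all teams this is at most $3NR$.
\item A stretch of $P_a$ around a connector has length at most $\ell+2r(a)\le2\ell$. It carries at most $2\ell/r(a)$ posts that are not exits, whose stems have total length at most $6\ell$. Over all connectors this is at most $12NR$. With the final stem, all stems add at most $16NR$.
\item The binary trees in $Z$ have at most $h\le r_1$ edges per stem, and so add at most $16NR$. The path in $Z$ has length at most $N\ell\le NR$.
\end{itemize}
The total is at most $50NR$.

Besides its track edges, a track vertex meets at most two bridges, or one stem, or one connector. Vertices of connectors that are not on tracks have degree at most three. Vertices of $Z$ have degree at most four, and $g$ has degree at most three. Finally, the routes, the final stem and $Z$ contain no blocked vertex, and together they connect $s$ to $g$.
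\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:steer}]
Let $k$ be the scale of $\Gamma_a$, and write $r=r_k$, $u=u_k$ and $P=P_a$. Let $\gamma\in[r,2r]$ be the length of $P$ between $x_i$ and $x_{i+1}$. Call a bridge or stem \emph{intact} if it contains no known blocked vertex. The intact ones are those of $x_{i+1},\dots,x_p$, those of later teams, and the final stem. A simple path that enters a bridge or stem, and does not end inside it, must cross all of it. In the presumed graph, it can do so only if that bridge or stem is intact.

\emph{Step 1: a short presumed path.} Walk along $P$ to $x_{i+1}$. If this post has a bridge, cross it and walk $2u$ steps to an exit of the parent track. Repeat until a stem is reached, and follow that stem and $Z$ to $g$. All bridges and the stem used are intact, because parents follow their children on $P$. The climb takes at most $q(4+2u)\le4qu\le 2Du=r/2$ steps. So every shortest path $Q$ from $x_i$ to $g$ in the presumed graph satisfies
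\begin{equation}\label{eq:plan}
|Q|\le\gamma+r/2+3r+L_a<6r+L_a .
\end{equation}
Fix such a path $Q$.

\emph{Step 2: $Q$ leaves through a stem of $\Gamma_a$.} The tree $Z$ is attached to the rest of the graph only by stems. Consider the stem by which $Q$ enters $Z$ for the last time. If it belongs to a later team or is the final stem, then it has length at least $3r$ and ends at distance at least $L_a+3r$ from $g$ in $Z$. This contradicts \eqref{eq:plan}. So it is a stem of $\Gamma_a$, and the part $Q_1$ of $Q$ before it satisfies
\begin{equation}\label{eq:prefix}
|Q_1|=|Q|-3r-L_a\le\gamma+r/2<3r .
\end{equation}
Every intact stem has length at least $3r$, so $Q_1$ uses no stem.

Let $y\in P$ be the first vertex at which $Q$ enters a bridge or stem of $\Gamma_a$, and let $Q_0$ be the part of $Q$ from $x_i$ to $y$. Then $Q_0$ is an initial part of $Q_1$. It uses only edges of tracks, of connectors, and of bridges of later teams. These teams have scale at least $k$.

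\emph{Step 3: $Q_0$ stays on $P$.} Otherwise $Q_0$ contains a \emph{detour}: a subpath of positive length with both ends on $P$, and with no edge or interior vertex on $P$.

The detour uses no connector. The connectors of $\Gamma_a$ lie on $P$, and any other connector would have to be crossed completely, which takes $\ell\ge3r$ steps. So the detour consists of track edges and bridges of later teams, and its ends lie on tracks of $\Gamma_a$. It has length less than $3r$ and $\Gamma_a$ is sound, so both ends lie on the same track.

The part of that track between the two ends belongs to $P$, so the detour must contain a bridge. Track edges change the offset by one, and bridges have positive length and preserve the offset. The detour is therefore strictly longer than the part of the track between its ends. This contradicts the minimality of $Q$.

\emph{Step 4: $y=x_{i+1}$.} The vertex $y$ is an end of an intact bridge or stem of $\Gamma_a$. So for some $j>i$, either $y=x_j$, or $y$ is where the bridge of $x_j$ lands.

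In the second case, $x_i$, $x_j$ and $y$ occur in this order on $P$, with a whole connector between $x_j$ and $y$. By Step~3 this gives $|Q_0|\ge\ell\ge3r$, contradicting \eqref{eq:prefix}. Hence $y=x_j$. If $j\ge i+2$, then $|Q_0|\ge\gamma+r$, again contradicting \eqref{eq:prefix}.

Thus $Q$ follows $P$ to $x_{i+1}$ and there enters a bridge or stem of $\Gamma_a$. No bridge of $\Gamma_a$ lands on a post, so the next vertex of $Q$ is the door of $x_{i+1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
Given a large $n$, let $D$ be the largest integer with $50\,(8Mm^3R+m)\,R\le n$. The left side is $2^{\Theta(D)}$, so $D=\Theta(\log n)$. Let $N$ be the largest multiple of $m$ with $50NR\le n$. Then $N\ge8Mm^3R$ and $NR\ge n/100$.

Build the instance of Section~\ref{sec:lower}. By Lemma~\ref{lem:size}, we can bring the number of vertices to exactly $n$ by attaching an unblocked path to $g$, keeping the maximum degree at most four. This path plays no role in the search.

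We show by induction that \Ds{} visits the doors of all posts in order, team by team, walking along the routes between them. Initially the agent is at $s=b_0$ and knows no blocked vertex, so Lemma~\ref{lem:steer} applies with $a=1$ and $i=0$.

Suppose the agent is at $x_i$ and the hypothesis of that lemma holds. As long as it discovers nothing, it moves along a shortest path in a fixed presumed graph. No blocked vertex is adjacent to $P_a$, so by the lemma it follows $P_a$ to $x_{i+1}$ and steps to its door. There it discovers exactly one blocked vertex, the one behind that door. The only presumed neighbor of the door is now $x_{i+1}$, so the agent returns to it. The hypothesis of the lemma then holds for the next post of $\Gamma_a$, or for $\Gamma_{a+1}$ with $i=0$ if $x_{i+1}=b_a$ and $a<K$.

The agent therefore traverses every route before reaching $g$. Each route has length at least $m(R-2D^2)\ge mR/2$, and $K\ge D^2N/(2m)$ by Lemma~\ref{lem:sound}. Hence
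\[
\alg\ \ge\ \frac{D^2NR}{4}\ \ge\ \frac{D^2 n}{400}\ =\ \Omega(n\log^2 n).\qedhere
\]
\end{proof}

\subsection{Proofs For Section~\ref{sec:weighted}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:weighted}]
Put $\kappa=(\beta+1)/(\beta-1)$ and $\sigma_i=d_i(v_i,v_{i+1})$. Every $w\in\partial V_i$ satisfies $|f_i(w)-f_i(v_i)|\le d_i(v_i,w)$. By the choice of $v_{i+1}$,
\[
(\beta-1)\sigma_i+f_i(v_i)\le\beta\sigma_i+f_i(v_{i+1})\le\beta d_i(v_i,w)+f_i(w)\le(\beta+1)d_i(v_i,w)+f_i(v_i),
\]
which proves \eqref{eq:nn}. For $j>i$, let $w$ be the first vertex outside $V_i$ on a shortest path from $v_i$ to $v_j$ in $G-X$. Then \eqref{eq:nn} gives $\sigma_i\le\kappa\, d_{G-X}(v_i,v_j)$.

Fix an integer $\rho\in[1,n]$. The vertices $v_i$ with $\sigma_i\ge\rho$ are pairwise at distance at least $\rho/\kappa$ in $G-X$. They all lie on a closed walk of length less than $2n$ around a spanning tree of the component of $s$. So there are at most $2\kappa n/\rho$ of them. Since every $\sigma_i\le n$,
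\[
\alg=\sum_{\rho=1}^n|\{i:\sigma_i\ge\rho\}|\le2\kappa n(1+\ln n).
\]

Finally, suppose $X=\emptyset$, so that $f_i=f_0$ for all $i$. Assume inductively that each move so far was a single step lowering $f_0$ by one. Then every neighbor of $v_i$ that is closer to $g$ is unvisited and has score $f_0(v_i)+\beta-1$. Any frontier vertex $v$ has score at least $f_0(v_i)+(\beta-1)d_i(v_i,v)$. So the minimizers are exactly the neighbors closer to $g$, and the agent follows a shortest path.
\end{proof}

\end{document}
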